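\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of the Stefan condition for diffusion-limited aggregation]{Failure of the supercooled Stefan condition for diffusion-limited aggregation in dimensions two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
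In one space dimension, the supercooled Stefan problem describes the scaling limit of multi-particle diffusion-limited aggregation. Whether this persists in dimensions $d\ge2$ was asked in \cite{NSZ}, where, for $d=2$, the Stefan condition was obtained as an inequality and shown to fail in an example. We answer the question for all $d\ge2$. First, every scaling limit consists of a Brownian motion absorbed by the limiting aggregate. Second, the Stefan condition fails almost everywhere on that aggregate. This holds for every initial density below $1$, even if the growth is steered by a non-anticipating rule. If the initial density is at most $m$, the absorbed density is at most $1-\kappa_d(1-m)$, where $\kappa_d>0$ and $1-\kappa_d\le(1+o(1))/(2d)$ as $d\to\infty$. The proof rests on a submartingale obtained by projecting the configuration onto square-summable harmonic functions. It also shows that the Witten--Sander cluster in $\Z^d$ has density at most $1-\kappa_d$.
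\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_{0-}\subset\R^d$ be a non-empty closed set, and let $f$ be a probability density vanishing on it. The one-phase supercooled Stefan problem with these data reads
\begin{equation}\label{PDE}
\begin{cases}
\partial_t u=\frac12\Delta u\quad\text{off }\Gamma_t,\;\;t>0,\\
u(0,\cdot)=f\quad\text{and}\quad u(t,\cdot)=0\;\text{ on }\Gamma_t,\;\;t>0,\\
V=\frac12|\nabla u|\quad\text{on }\partial\Gamma_t,\;\;t>0.
\end{cases}
\end{equation}
Here $-u$ is the temperature, $\Gamma_t\supset\Gamma_{0-}$ is the growing solid, and $V$ is its outward normal velocity. The last line is the Stefan condition with unit latent heat.

\medskip

Since classical solutions can blow up, one works with a probabilistic form of \eqref{PDE}. Let $X$ be a standard Brownian motion whose starting point has the density $f$. Following \cite{NSZ}, one seeks a non-decreasing right-continuous family of closed sets $(\Gamma_t)_{t\ge0}$ such that
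\begin{equation}\label{SDE}
\begin{cases}
\tau:=\inf\{t\ge0:\,X_t\in\Gamma_t\},\\
\PP(\tau\le t,\,X_\tau\in\dd x)=\one_{\Gamma_t\setminus\Gamma_{0-}}(x)\,\dd x,\quad t\ge0.
\end{cases}
\end{equation}
On a set of positive volume that freezes at a single instant, only the total masses of the two sides are required to agree. With or without such jumps, a solution obeys
\begin{equation}\label{mass}
\PP(\tau\le t)=|\Gamma_t\setminus\Gamma_{0-}|,\quad t\ge0.
\end{equation}

For $d=1$ and $\Gamma_t=(-\infty,\Lambda_t]$, equation \eqref{mass} is the McKean--Vlasov problem $\Lambda_t=\PP(\tau\le t)$. Its physical solutions exist globally \cite{CRS}. Their uniqueness was proved in \cite{DNS} for piecewise monotone densities and in \cite{MS} for oscillatory ones, with further extensions in \cite{Mu}, \cite{BH}. What singles out this notion of solution, and what motivates the oscillatory data of \cite{MS}, is that the problem arises from particle systems, see \cite{CS}, \cite{DIRT}, \cite{DT}.

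\medskip

For $d\ge2$, global weak solutions exist under general conditions \cite{CKK}, but they are far from unique \cite{CKM}. One would therefore like a particle system to select a solution. The natural candidate is multi-particle diffusion-limited aggregation (MDLA), which goes back to \cite{RM}. The conjecture that its scaling limit solves \eqref{SDE} is the subject of \cite{NSZ}, the work closest to ours. For $d=2$, it is shown in \cite[Theorem 1.2]{NSZ} that the limiting particles are Brownian motions absorbed by the limiting aggregate, and that \eqref{SDE} holds with ``$\le$''. An example with strict inequality is also given there. The proof relies on a crossing property of planar Brownian motion. Two questions remained: what are the limit points when $d\ge3$, and for which data, if any, does equality hold? We settle both for independent initial occupations.

\medskip

From now on, $f$ is measurable, bounded by $1$, and of bounded support. For $n\ge1$ and $x\in\Z^d$, put $C_x=(x+[-\frac12,\frac12]^d)/n$. The \textit{seed} consists of the sites $x$ with $C_x\cap\Gamma_{0-}\neq\emptyset$. Every other site receives a particle with probability $p_x=n^d\int_{C_x}f$, independently, and we set $p_x=0$ on the seed. Each bond carries a Poisson clock of rate $n^2/2$, and the moving particles at its endpoints cross it when the clock rings. Initially, the seed is the set of \textit{sticky} sites. As soon as a moving particle is on or next to a sticky site, it freezes and its own site becomes sticky. These are the dynamics of \cite[Section 1]{NSZ}.

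We allow, in addition, an arbitrary \textit{steering rule}, which declares further sites sticky on the basis of the past clock rings and freezing events (see Section \ref{sec:a}). A rule can, for instance, create nuclei or try to keep the front smooth. With $S^n_t$ denoting the sticky set at time $t$, define
\begin{equation}
G^n=\{(t,x/n):\,t\ge0,\;x\in S^n_t\},\qquad u^n(t,\cdot)=\sum_{x}\one_{C_x},\qquad \mu^n=\sum_{(s,x)}\delta_s(\dd t)\,\one_{C_x}(y)\,\dd y.
\end{equation}
The first sum runs over the sites of the moving particles at time $t$, and the second over the times and sites of all freezing events. We use Kuratowski convergence for $G^n$, weak-$*$ convergence in $L^\infty$ for $u^n$, and vague convergence for $\mu^n$. The triples then range in a compact metrizable space, so limit points in distribution exist.

\medskip

Finally, let $Lh(x)=\sum_{y\sim x}(h(y)-h(x))$ be the lattice Laplacian, let $\cN=\{0,\pm e_1,\ldots,\pm e_d\}$, and set
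\begin{equation}\label{def:kappa}
\cH(K)=\{h\in\ell^2(\Z^d):\,Lh=0\text{ off }K\},\qquad \kappa_d=\max\{h(e_1)^2:\,h\in\cH(\cN),\;\|h\|_2=1\}.
\end{equation}
The maximum is attained, since $L$ is injective on $\ell^2$ and hence $\cH(\cN)$ is finite-dimensional. Our main result is the following. In it, $\PP$ and $\EE$ refer to $X$ only, with the realization of $G$ held fixed.

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $(G,u,\mu)$ be a limit point in distribution of $(G^n,u^n,\mu^n)$, for any sequence of steering rules. Put $\Gamma_t=\{x:(t,x)\in G\}$, and define $\tau$ as in \eqref{SDE}. Then, almost surely:
\begin{enumerate}[label=(\alph*)]
\item $u(t,x)\,\dd x=\PP(\tau>t,\,X_t\in\dd x)$ for almost every $t$, and $\mu$ is the law of $(\tau,X_\tau)$ on $\{\tau<\infty\}$. The measure $\PP(\tau<\infty,\,X_\tau\in\dd x)$ has a density $\theta$, which vanishes on $\Gamma_{0-}$.
\item For almost every $x$ with $\theta(x)>0$,
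\begin{equation}\label{eq:main}
\theta(x)\le1-\kappa_d\,\EE\big[1-f(X_0)\,\big|\,\tau<\infty,\,X_\tau=x\big].
\end{equation}
\end{enumerate}
\end{thm}

The constant $\kappa_d$ separates dimension one from all the others.

\begin{prop}\label{prop:kappa}
We have $\kappa_1=0$, whereas $0<\kappa_d<1$ for all $d\ge2$. Moreover,
\begin{equation}
\kappa_2\ge\frac{(4-\pi)^2}{\pi(\pi-2)}>\frac15\qquad\text{and}\qquad 1-\kappa_d\le\frac1{2d}+O(d^{-3/2})\;\text{ as }\;d\to\infty.
\end{equation}
\end{prop}

\begin{coro}\label{coro:never}
Let $d\ge2$ and $f<1$ almost everywhere. Then, for every limit point, almost surely,
\begin{equation}\label{eq:never}
0<\PP(\tau\le t)<|\Gamma_t\setminus\Gamma_{0-}|\quad\text{for all }t>0.
\end{equation}
Thus, no limit point solves \eqref{SDE} on any time interval $[0,T]$, $T>0$. Nor is $u$ a weak solution of $\partial_t(u+\chi)=\frac12\Delta u$ for any $\{0,1\}$-valued phase function $\chi$. If $f\le m$, then $\theta\le1-\kappa_d(1-m)$.
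\end{coro}

\begin{rmk}
The corollary applies even when \eqref{PDE} has a classical solution, and no steering rule can avoid its conclusion. A rule that makes all sites sticky at time $0$ yields $\theta=f$. Hence, $\kappa_d$ cannot be replaced by a number above $1$ in \eqref{eq:main}, and our constant is asymptotically optimal as $d\to\infty$.
\end{rmk}

The idea is as follows. If $h$ is harmonic wherever particles move, the sum of $h$ over all particles is a martingale. Such sums are Richardson's moments in Hele-Shaw flow \cite{Ri}, and they are a basic tool for internal DLA \cite{JLS}. We use all square-summable $h$ at once. For $d\ge2$, some of them do not vanish next to the aggregate, so each arriving particle contributes a definite amount of variance, which is never lost. A completely filled region has no room for this variance.

\medskip

The argument also applies to the DLA model of Witten and Sander \cite{WS}. There, $A_0=\{0\}$, and $A_{N+1}$ is obtained from $A_N$ by adding a site drawn from the harmonic measure from infinity of $A_N+\cN$. We write $o_P(1)$ for terms that tend to $0$ in probability.

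\begin{thm}\label{thm:DLA}
Let $d\ge2$. For every cube $W\subset\R^d$, as $N\to\infty$,
\begin{equation}
N^{-1}\,\#\big(A_N\cap N^{1/d}W\big)\le(1-\kappa_d)\,|W|+o_P(1).
\end{equation}
In particular, every ball centered at $0$ that contains $A_N$ has volume at least $(1-o_P(1))\,N/(1-\kappa_d)$.
\end{thm}

Upper bounds on the radius of $A_N$ are due to Kesten \cite{Ke}. In the opposite direction, it is known that planar DLA has infinitely many holes \cite{EW}, and density bounds for DLA on cylinders are proved in \cite{BY}. We know of no earlier bound in $\Z^d$ that tends to $0$ with the dimension.

\begin{rmk}
DLA clusters are expected to have density zero, which we do not prove. Accordingly, we do not exclude a limit of the form \eqref{PDE} with a smaller latent heat. Our proofs also use that particles freeze on contact. They do not cover the variant of \cite{SS}, in which a particle freezes only when it attempts to jump onto the aggregate.
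\end{rmk}

The article is organized as follows. Sections \ref{sec:a} and \ref{sec:b} prove the two parts of Theorem \ref{thm:main}, and Corollary \ref{coro:never} is deduced at the end of Section \ref{sec:b}. Section \ref{sec:kappa} proves Proposition \ref{prop:kappa}. Section \ref{sec:DLA} treats the Witten--Sander model.

\section{Proof of Theorem \ref{thm:main}(a)}\label{sec:a}

We begin with a construction of the particle system that makes the notion of a steering rule precise. Let $I=\{i\in\Z^d:p_i>0\}$, so that $\#I\le Cn^d$. Each $i\in I$ issues a \textit{sealed label} with content $\zeta_i\in\{0,1\}$, where the $\zeta_i$ are independent and $\EE\zeta_i=p_i$. Write $S$ for the current sticky set and $K=S+\cN$. The system evolves by three kinds of operations, carried out one at a time.
\begin{itemize}
\item \textit{Exchange.} A clock rings, and any sealed labels at the endpoints of its bond cross that bond.
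\item \textit{Opening.} A sealed label $i$ at a site $v\in K$ is opened and removed. If $\zeta_i=1$, then $v$ is frozen and added to $S$.
\item \textit{Steering.} The rule adds a set of sites to $S$.
\end{itemize}
At time $0$, and after each exchange or steering, labels are opened in a fixed order until no sealed label remains in $K$. Steering occurs at finitely many times in any bounded interval. These times and the added sets may depend on the past of the clocks, on the contents of the opened labels, and on independent randomness. The moving particles are the sealed labels with $\zeta_i=1$.

Whenever a clock rings, all sealed labels are outside $K$. Hence, no site is frozen twice, and no seed site is frozen. We let $\eta_t$ and $\chi_t$ be the indicators of the moving and of the frozen particles, so that $\eta_t+\chi_t\le1$. We let $e^n_t$ be the step function equal to $\eta_t(x)+\chi_t(x)$ on $C_x$. Finally, $\widetilde u^n$ and $\widetilde\mu^n$ are defined like $u^n$ and $\mu^n$, but with the particle $i$ given the weight $1-p_i$.

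\medskip

In this section, all $\zeta_i$ are regarded as known at time $0$. Each particle performs a random walk with generator $\frac{n^2}2L$ until it freezes. Write $\langle\cdot,\cdot\rangle$ for the scalar product of $\ell^2$. For bounded $g_t(x)$ with a bounded continuous time derivative,
\begin{equation}\label{mart}
\langle g_t,\eta_t\rangle+\sum_{(s,x):\,s\le t}g_s(x)-\langle g_0,\eta_{0-}\rangle-\int_0^t\Big\langle\partial_sg_s+\frac{n^2}2Lg_s,\eta_s\Big\rangle\,\dd s
\end{equation}
is therefore a martingale, where the sum runs over the freezing events. Its predictable bracket grows at a rate of at most $\frac{n^2}2\sum_{\{x,y\}}(g_t(x)-g_t(y))^2$, the sum running over the bonds. The same holds for the weighted particles.

Pass to a subsequence along which $\widetilde u^n$, $\widetilde\mu^n$ and $e^n_T$, $T\in\mathbb N$, converge jointly with $(G^n,u^n,\mu^n)$, and call their limits $\widetilde u$, $\widetilde\mu$, $e_T$. When taking limits, we may assume almost sure convergence by the Skorokhod representation theorem. For $g_t(x)=n^{-d}\phi(t,x/n)$ with $\phi$ smooth and compactly supported, the bracket is $O(n^{-d})$. The initial configurations converge weakly to $f$, and the weighted ones to $f(1-f)$, because $\sum_xp_x\one_{C_x}\to f$ in $L^1$. Extending $u$ and $\widetilde u$ by $0$ to $t<0$, we obtain, in the sense of distributions,
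\begin{equation}\label{weak}
\Big(\partial_t-\frac12\Delta\Big)u=\delta_0\otimes f-\mu,\qquad \Big(\partial_t-\frac12\Delta\Big)\widetilde u=\delta_0\otimes f(1-f)-\widetilde\mu,\qquad e_T=f+\frac12\Delta\int_0^Tu\,\dd t.
\end{equation}
In addition, $0\le\widetilde u\le u\le1$ and $0\le\widetilde\mu\le\mu$. The measure $\mu$ is supported in $G$, and its spatial marginal is at most $\one_{\R^d\setminus\Gamma_{0-}}\,\dd x$. The set $G$ is closed, and its sections $\Gamma_t\supset\Gamma_{0-}$ are non-decreasing.

\medskip

The difficulty for $d\ge3$ is that parts of $G$ might be too thin to be seen by the particles. The next lemma excludes this. Integrating $u$ in time is a classical device, used for the supercooled problem in \cite{Mu}, \cite{CKM}, among others.

\begin{lem}\label{lem:vanish}
Almost surely, for every $a>0$, the function $v_a(t,x):=\int_t^{t+a}u(s,x)\,\dd s$ has a continuous version on $[0,\infty)\times\R^d$, and this version vanishes on $G$.
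\end{lem}

\noindent\textbf{Proof.} By \eqref{weak}, for almost every $t$,
\begin{equation}
\tfrac12\Delta v_a(t,\cdot)=u(t+a,\cdot)-u(t,\cdot)+\mu\big((t,t+a]\times\cdot\,\big).
\end{equation}
Since $t\mapsto v_a(t,\cdot)$ is Lipschitz in $L^\infty$, it follows that $|\Delta v_a(t,\cdot)|\le4$ for all $t$. As $v_a$ is bounded, it is also Lipschitz in $x$, uniformly in $t$. This gives the continuous version.

Fix $T\in\mathbb N$ and an open ball $B$ of radius $r$. Let $\sigma$ be the first time at which $S^n_t/n$ meets $B$, and pick $z\in S^n_\sigma$ with $z/n\in B$. Let $q_s$ be the transition function of the walk, and set $g=\int_0^{r^2}q_s(\cdot-z)\,\dd s$. Then, $g\ge0$, $\sum_xg(x)=r^2$, and
\begin{equation}
\frac{n^2}2Lg=q_{r^2}(\cdot-z)-\one_{\{z\}},\qquad \frac{n^2}2\sum_{\{x,y\}}(g(x)-g(y))^2=-\Big\langle g,\frac{n^2}2Lg\Big\rangle\le g(z).
\end{equation}
Moreover, $g(z)=\int_0^{r^2}q_s(0)\,\dd s\to0$ as $n\to\infty$, by bounded convergence. We apply \eqref{mart} between the times $\sigma$ and $T$, during which $\eta_s(z)=0$. On $\{\sigma\le T\}$, this yields
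\begin{equation}
\int_\sigma^T\langle q_{r^2}(\cdot-z),\eta_s\rangle\,\dd s=\langle g,\eta_T+\chi_T-\eta_\sigma-\chi_\sigma\rangle+o_P(1)\le r^2+o_P(1).
\end{equation}
By the local central limit theorem, $q_{r^2}(x)\ge c_d(nr)^{-d}$ for $|x|\le3nr$ and large $n$. Consequently,
\begin{equation}\label{occup}
\one_{\{\sigma\le t\}}\int_t^T\!\!\int_Bu^n\le C_d\,r^{d+2}+o_P(1),\quad t\le T.
\end{equation}

If $G$ meets $[0,t)\times B$, so does $G^n$ for large $n$. Hence, almost surely, for all rational $t$ and all rational balls $B$ with this property, $\int_Bv_a(t,\cdot)\le C_d\,r^{d+2}$ for every $a$. Given $(t_0,x)\in G$, we shrink $B$ to $x$ and get $v_a(t,x)=0$ for all rational $t>t_0$. It remains to let $t\downarrow t_0$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:main}(a).} Let $(P_t)$ be the heat semigroup and $B$ a standard Brownian motion from $0$. Define
\begin{equation}
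E_{t,x}=\{x+B_s\notin\Gamma_{t-s}\text{ for all }s\in[0,t]\},\qquad u_\Gamma(t,x)=\EE[f(x+B_t)\,\one_{E_{t,x}}].
\end{equation}
By time reversal, $u_\Gamma(t,\cdot)$ is the density of $X_t$ on $\{\tau>t\}$. We show that $u=u_\Gamma$ almost everywhere.

The bounded function $D:=\one_{\{t>0\}}(P_tf-u)$ solves $(\partial_t-\frac12\Delta)D=\mu$ on $\R\times\R^d$. It is thus the heat potential of $\mu$. In particular, $D\ge0$, and $D$ has a version that is smooth off $G$, including across $t=0$. With this version, $u$ is non-negative and caloric off $G$. For $(t,x)\notin G$ and $s<t$, optional stopping gives
\begin{equation}
u(t,x)\ge\EE[u(t-s,x+B_s)\,\one_{E_{t,x}}].
\end{equation}
As $s\uparrow t$, we have $D(t-s,x+B_s)\to0$ on $E_{t,x}$. Also, $P_{t-s}f(x+B_s)\to f(x+B_t)$ almost surely, by martingale convergence. Hence, $u\ge u_\Gamma$ off $G$. On $G$, the function $u_\Gamma$ vanishes.

For the converse, note that $v_a$ is bounded and continuous, and that $(\partial_t-\frac12\Delta)v_a\le0$ for $t>0$. Therefore, $s\mapsto v_a(t-s,x+B_s)$ is a submartingale. We stop it when $(t-s,x+B_s)$ enters $G$. Lemma \ref{lem:vanish} and $D\ge0$ give
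\begin{equation}
\frac{v_a(t,x)}a\le\EE\Big[\frac{v_a(0,x+B_t)}a\,\one_{E_{t,x}}\Big]\le\EE\Big[\frac1a\int_0^aP_sf(x+B_t)\,\dd s\;\one_{E_{t,x}}\Big].
\end{equation}
Letting $a\downarrow0$, we get $u\le u_\Gamma$ almost everywhere.

By It\^o's formula, the first equation in \eqref{weak} holds with $u_\Gamma$ in place of $u$ and with the law of $(\tau,X_\tau)$ on $\{\tau<\infty\}$ in place of $\mu$. Hence, this law equals $\mu$. The assertions about $\theta$ follow from the bound on the spatial marginal of $\mu$. \qed

\medskip

Since $\widetilde u\le u$ and $\widetilde\mu\le\mu$, the same proof applies to the weighted particles. Together with the last identity in \eqref{weak} and It\^o's formula, it yields
\begin{equation}\label{ident}
\widetilde\mu(\,\cdot\,)=\EE\big[(1-f(X_0))\,\one_{\{\tau<\infty,\;(\tau,X_\tau)\in\,\cdot\,\}}\big],\qquad e_T=\theta_T+u_\Gamma(T,\cdot),
\end{equation}
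where $\theta_T$ denotes the density of $\PP(\tau\le T,\,X_\tau\in\dd x)$.

\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:b}

In this section, the content of a label becomes known only when the label is opened. Given everything observed so far, the sealed contents are still independent with means $p_i$. To keep simultaneous operations apart, we halt the clocks for one unit of auxiliary time before each opening. This does not alter the order of the operations. A subscript $T$ refers to the state after all operations up to the original time $T$.

Let $\pi(x)=p_i$ if the sealed label $i$ is at $x$, and $\pi(x)=0$ if there is no sealed label at $x$. Then, $\overline\eta:=\pi+\chi$ is the conditional expectation of $\eta+\chi$. It takes values in $[0,1]$ and is non-zero at no more than $\#I$ sites.

\medskip

Fix a non-empty finite set $U\subset\Z^d$ and an $\epsilon\in(0,1)$. Put $w=\one_U+\epsilon\one_{U^c}$ and $\|h\|_*^2=\sum_xh(x)^2/w(x)$. For finitely supported $\xi$, define
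\begin{equation}
Q_K(\xi)=\sup\{\langle h,\xi\rangle^2:\,h\in\cH(K),\;\|h\|_*\le1\}.
\end{equation}

\begin{lem}\label{lem:Q}
\begin{enumerate}[label=(\roman*)]
\item $Q_K(\xi)$ is non-decreasing in $K$, and $Q_K(\xi)\le\sum_xw(x)\,\xi(x)^2$.
\item For all $K$ and $\xi$, there is an $H\in\cH(K)$ with $\|H\|_*^2=Q_K(\xi)$ such that
\begin{equation}\label{expand}
Q_K(\xi+\xi')=Q_K(\xi)+2\langle H,\xi'\rangle+Q_K(\xi')\quad\text{for all finitely supported }\xi'.
\end{equation}
\item There is an $\ell=\ell(d,\epsilon)$ such that $Q_K(\one_{\{v\}})\ge\kappa_d-\epsilon$ whenever $K=S+\cN$, $v\in K$, and $\mathrm{dist}(v,U^c)>\ell$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} The norm $\|\cdot\|_*$ is a Hilbert norm equivalent to $\|\cdot\|_2$, and $\cH(K)$ is a closed subspace that increases with $K$. Moreover, $\langle h,\xi\rangle$ is the $*$-scalar product of $h$ and $w\xi$. Hence, $Q_K(\xi)=\|H\|_*^2$, where $H$ is the $*$-orthogonal projection of $w\xi$ onto $\cH(K)$. This gives (i) and (ii).

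For (iii), choose $a\in S$ with $v\in a+\cN$. If $v=a$, then $\one_{\{v\}}\in\cH(K)$, so $Q_K(\one_{\{v\}})=1$. Otherwise, move a maximizer in \eqref{def:kappa} by a lattice symmetry that maps $(0,e_1)$ to $(a,v)$. The resulting $h$ lies in $\cH(K)$ and has $h(v)^2=\kappa_d$. Choose $\ell$ so that $\sum_{|x-v|>\ell}h(x)^2\le\epsilon^2$. Then, $\|h\|_*^2\le1+\epsilon$, and (iii) follows. \qed

\medskip

Next, fix a $\rho\in[0,1]$ and consider the process
\begin{equation}
Z=Q_K(\overline\eta-\rho\one_U),\qquad 0\le Z\le\overline Z:=\#U+\epsilon\,\#I.
\end{equation}
For each operation, let $\xi'$ be the change in $\overline\eta$ that it causes, and let $H$ be the function from Lemma \ref{lem:Q}(ii) just before it. Let $M$ be the sum of the terms $2\langle H,\xi'\rangle$ over the operations performed so far. We write $[M]$ for the sum of their squares.

\begin{lem}\label{lem:Z}
The process $M$ is a martingale, and $\EE[M]_T\le16\overline Z^2$. Moreover,
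\begin{equation}\label{Zlower}
Z_T\ge M_T+\sum(\zeta_i-p_i)^2\,Q_K(\one_{\{v\}}).
\end{equation}
The sum runs over the openings up to time $T$, with $i$, $v$ and $K$ being the label, its site, and the set $S+\cN$ just before the opening.
\end{lem}

\noindent\textbf{Proof.} An exchange across the bond $\{x,y\}$ has $\xi'=(\pi(x)-\pi(y))(\one_{\{y\}}-\one_{\{x\}})$. The drift of $M$ due to exchanges is therefore
\begin{equation}
n^2\sum_{\{x,y\}}(\pi(x)-\pi(y))(H(y)-H(x))=n^2\langle\pi,LH\rangle=0,
\end{equation}
because $\pi$ vanishes on $K$ while the clocks run, and $LH$ vanishes off $K$. An opening has $\xi'=(\zeta_i-p_i)\one_{\{v\}}$, which is conditionally centered. Steering has $\xi'=0$. Since $\|H\|_2^2\le\|H\|_*^2\le\overline Z$ and $\|\xi'\|_2^2\le2$, each jump $J=2\langle H,\xi'\rangle$ of $M$ satisfies $|J|\le3\overline Z$. The expected number of non-zero jumps up to time $T$ is finite, so $M$ is a martingale.

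An operation first changes $\overline\eta$ by $\xi'$ and then possibly enlarges $K$. By Lemma \ref{lem:Q}(i),(ii), it takes $Z$ to a value $Z'\ge Z+J+Q_K(\xi')$. Summing over the operations gives \eqref{Zlower}. Also, $Z+3\overline Z+J\ge0$, so that
\begin{equation}\label{square}
(Z'+3\overline Z)^2\ge(Z+3\overline Z)^2+2(Z+3\overline Z)J+J^2.
\end{equation}
The middle terms add up to a stochastic integral with respect to $M$. Summing and taking expectations, we get $\EE[M]_T\le(4\overline Z)^2$. \qed

\medskip

The heart of the proof is the following estimate. Lemma \ref{lem:Z} for a single set $U$ gives it in expectation. To obtain it in probability, we use many small cubes, whose martingales are nearly orthogonal.

\begin{prop}\label{prop:key}
Let $d\ge2$. For every cube $W\subset\R^d$, every $\rho\in[0,1]$ and every $T>0$,
\begin{equation}\label{key}
\kappa_d\,\widetilde\mu^n([0,T]\times W)\le\int_W\big((1-2\rho)\,e^n_T+\rho^2\big)\,\dd x+o_P(1).
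\end{equation}
\end{prop}

\noindent\textbf{Proof.} Partition $W$ into $k$ congruent half-open cubes $W_j$, and set $U_j=\Z^d\cap nW_j$. We apply the above to each $U_j$, with the same $\epsilon$, and call the resulting martingales $M^j$. Below, $C$ depends only on $d$, $f$, $W$ and $T$, and $n$ is large in terms of $k$ and $\epsilon$. In particular, all the bounds $\overline Z$ are at most $C(k^{-1}+\epsilon)n^d$.

\medskip

\noindent\textbf{Step 1: one cube.} Let $\Theta_j$ be the total weight of the particles frozen in $U_j$ by time $T$. In \eqref{Zlower}, we retain only the openings at distance more than $\ell$ from $U_j^c$, and apply Lemma \ref{lem:Q}(iii) to them. We then use the identity
\begin{equation}
(\zeta_i-p_i)^2=\zeta_i(1-p_i)-p_i(\zeta_i-p_i).
\end{equation}
Over the retained openings, the terms $\zeta_i(1-p_i)$ add up to $\Theta_j$, except for the $O(n^{d-1})$ frozen sites within distance $\ell$ of $U_j^c$. The terms $p_i(\zeta_i-p_i)$ are martingale differences, so their sum has second moment at most $\#I$. Bounding $Z_T$ by Lemma \ref{lem:Q}(i), we arrive at
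\begin{equation}\label{onecube}
\kappa_d\,\Theta_j\le\sum_{x\in U_j}(\overline\eta_T(x)-\rho)^2-M^j_T+2\epsilon\,\#I+R_j,\qquad \EE|R_j|=O(n^{d-1}).
\end{equation}

\smallskip

\noindent\textbf{Step 2: the sum of the martingales.} Call an operation \textit{interior} to $U_j$ if it is an opening in $U_j$ or an exchange across a bond with an endpoint in $U_j$. Write $M^j=M^{j,1}+M^{j,2}$, where $M^{j,1}$ is the compensated sum of the jumps of $M^j$ due to interior operations, and $M^{j,2}$ is the compensated sum of the other jumps. Every operation is interior to at most two of the $U_j$. Hence, by Lemma \ref{lem:Z},
\begin{equation}\label{inner}
\EE\Big(\sum_jM^{j,1}_T\Big)^2\le2\sum_j\EE[M^j]_T\le Ck(k^{-1}+\epsilon)^2\,n^{2d}.
\end{equation}
The jumps of $M^{j,2}$ involve $H$ only on $U_j^c$, where $\sum_{x\notin U_j}H(x)^2\le\epsilon\overline Z$. There are at most $\#I$ openings, and each bond rings at rate $n^2/2$. Since $d\ge2$, it follows that
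\begin{equation}\label{outer}
\EE\big(M^{j,2}_T\big)^2\le(4\,\#I+8d\,n^2T)\,\epsilon\overline Z\le C\epsilon\,n^{2d}.
\end{equation}
Together, \eqref{inner} and \eqref{outer} give $\EE|\sum_jM^j_T|\le C(k^{-1/2}+k\sqrt\epsilon)\,n^d$.

\medskip

\noindent\textbf{Step 3: conclusion.} Since $\overline\eta\in[0,1]$, we have $(\overline\eta-\rho)^2\le(1-2\rho)\overline\eta+\rho^2$. Let $U=\bigcup_jU_j$. Conditionally on the observations up to time $T$, the sum $\sum_{x\in U}(\eta_T+\chi_T)(x)$ has mean $\sum_{x\in U}\overline\eta_T(x)$ and variance at most $\#I$. We now add up \eqref{onecube} over $j$ and divide by $n^d$. Replacing sums over $U$ by integrals over $W$ costs $O(1/n)$. Hence, the positive part of
\begin{equation}
\kappa_d\,\widetilde\mu^n([0,T]\times W)-\int_W\big((1-2\rho)\,e^n_T+\rho^2\big)\,\dd x
\end{equation}
has expectation at most $C(k^{-1/2}+k\sqrt\epsilon)+o(1)$ as $n\to\infty$. We let $\epsilon\downarrow0$ and then $k\to\infty$. \qed

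\medskip

\noindent\textbf{Proof of Theorem \ref{thm:main}(b).} Let $\widetilde\theta_T$ and $\widetilde\theta$ be the densities of $\widetilde\mu([0,T)\times\cdot\,)$ and $\widetilde\mu([0,\infty)\times\cdot\,)$. We pass to the limit in \eqref{key} for all $T\in\mathbb N$, all rational cubes $W$, and all rational $\rho\in[0,1]$. On the left, we use that $[0,T)\times\mathrm{int}\,W$ is relatively open in $[0,\infty)\times\R^d$. By Lebesgue's differentiation theorem, almost surely,
\begin{equation}
\kappa_d\,\widetilde\theta_T\le\inf_{\rho\in[0,1]}\big((1-2\rho)\,e_T+\rho^2\big)=e_T(1-e_T)\quad\text{almost everywhere}.
\end{equation}
On $\Gamma_T$, we have $e_T=\theta_T$ by \eqref{ident}. Letting $T\to\infty$, we obtain $\kappa_d\,\widetilde\theta\le\theta(1-\theta)$ almost everywhere on $\bigcup_t\Gamma_t$, and $\theta$ vanishes outside of this set. By \eqref{ident}, the ratio $\widetilde\theta/\theta$ is the conditional expectation in \eqref{eq:main}. Dividing by $\theta$ completes the proof. \qed

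\medskip

\noindent\textbf{Proof of Corollary \ref{coro:never}.} Suppose that $\PP(\tau\le t)=0$ for some $t>0$. Then, $u(s,\cdot)=P_sf$ for almost every $s\le t$, so $v_t(0,\cdot)$ is positive everywhere. This contradicts Lemma \ref{lem:vanish}, because $\Gamma_0\neq\emptyset$. Next, Theorem \ref{thm:main}(b) and Proposition \ref{prop:kappa} yield $\theta_t\le\theta<1$ almost everywhere. As $\theta_t$ vanishes outside of $\Gamma_t\setminus\Gamma_{0-}$, we get \eqref{eq:never}, which contradicts \eqref{mass}. If $\partial_t(u+\chi)=\frac12\Delta u$, then the increments of $\chi$ in time are those of $\theta_t$, by \eqref{weak}. Since $0<\theta_t<1$ on a set of positive measure, $\chi$ cannot be $\{0,1\}$-valued. The last assertion is immediate from \eqref{eq:main}. \qed

\section{Analysis of the constant $\kappa_d$}\label{sec:kappa}

Throughout this section, $k=(k_1,\ldots,k_d)$ is uniformly distributed on $[-\pi,\pi]^d$. We represent elements of $\ell^2$ as $h(x)=\EE[e^{-ik\cdot x}\,\widehat h(k)]$, so that $\|h\|_2^2=\EE|\widehat h|^2$ and $\widehat{Lh}=-2\sum_j(1-\cos k_j)\,\widehat h$.

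\medskip

\noindent\textbf{Proof of Proposition \ref{prop:kappa}.} For $d=1$, any $h\in\cH(\cN)$ is affine on $\{1,2,\ldots\}$, and hence zero there. Thus, $\kappa_1=0$. For every $d$, the equality $\kappa_d=1$ would force $\one_{\{e_1\}}\in\cH(\cN)$, which fails at the site $2e_1$.

For $d\ge2$, take the bounded function
\begin{equation}
\widehat h=\frac{\cos k_1-\cos k_2}{\sum_j(1-\cos k_j)}.
\end{equation}
Then, $Lh$ is supported in $\{\pm e_1,\pm e_2\}$, so $h\in\cH(\cN)$. By antisymmetry in $(k_1,k_2)$,
\begin{equation}
h(e_1)=\EE[\widehat h\cos k_1]=\frac12\,\EE\bigg[\frac{(\cos k_1-\cos k_2)^2}{\sum_j(1-\cos k_j)}\bigg]>0.
\end{equation}
This proves $\kappa_d>0$.

\medskip

For $d=2$, put $a=1-\cos k_1$ and $b=1-\cos k_2$. Given $a$, the expectations of $(a+b)^{-1}$ and $(a+b)^{-2}$ are $(a^2+2a)^{-1/2}$ and $(a+1)(a^2+2a)^{-3/2}$. The substitution $c=\cos(k_1/2)$ then gives
\begin{equation}
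\EE\frac{a^2}{a+b}=\frac4\pi\int_0^1\frac{1-c^2}{\sqrt{2-c^2}}\,\dd c=\frac2\pi,\qquad \EE\frac{a^2}{(a+b)^2}=\frac1\pi\int_0^1\frac{3-2c^2}{(2-c^2)^{3/2}}\,\dd c=\frac12-\frac1{2\pi}.
\end{equation}
Since $\widehat h=1-2a/(a+b)$, we find $h(e_1)=4/\pi-1$ and $\|h\|_2^2=1-2/\pi$. The bound on $\kappa_2$ follows.

\medskip

Finally, let $d\ge9$, $\phi=d^{-1}\sum_j\cos k_j$, and $\gamma=1/(1-\phi)$. The function with $\widehat h=e^{ik_1}\gamma$ is harmonic off $e_1$, and it satisfies $h(e_1)=\EE\gamma\ge1$ and $\|h\|_2^2=\EE\gamma^2$. Using $\gamma-1=\phi+\phi^2\gamma$ and H\"older's inequality, we get
\begin{equation}
1-\kappa_d\le\frac{\mathrm{Var}(\gamma)}{\EE\gamma^2}\le\EE(\gamma-1)^2\le\big(\|\phi\|_{L^2}+\|\phi\|_{L^8}^2\,\|\gamma\|_{L^4}\big)^2.
\end{equation}
Here $\|\phi\|_{L^2}^2=1/(2d)$ and $\|\phi\|_{L^8}^2=O(1/d)$. The norm $\|\gamma\|_{L^4}$ is finite for $d\ge9$. It is non-increasing in $d$ by Jensen's inequality, since an average of $d+1$ variables is the mean of the $d+1$ averages that omit one of them. Hence, $1-\kappa_d\le1/(2d)+O(d^{-3/2})$. \qed

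\section{Analysis of the Witten--Sander model}\label{sec:DLA}

Particles now arrive from infinity, so we need test functions without net charge. For finite $K$, set
\begin{equation}
\cH_0(K)=\Big\{h\in\cH(K):\,\sum_xLh(x)=0\Big\},
\end{equation}
and define $Q^0_K$ like $Q_K$, with $\cH_0(K)$ in place of $\cH(K)$. Parts (i) and (ii) of Lemma \ref{lem:Q} remain valid, with the same proof. For the standard facts about harmonic measure used below, see \cite[Chapter 6]{LL}.

\begin{lem}\label{lem:DLA}
Let $d\ge2$, let $A\subset\Z^d$ be finite and non-empty, and let $K=A+\cN$.
\begin{enumerate}[label=(\roman*)]
\item Every $h\in\cH_0(K)$ has mean zero under the harmonic measure of $K$ from infinity.
\item If $\#A\ge N_0(d,\epsilon)$, $v\in K$, and $\mathrm{dist}(v,U^c)>\ell$, then $Q^0_K(\one_{\{v\}})\ge\kappa_d-2\epsilon$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} Note that $h$ is bounded and tends to $0$ at infinity. For $d=2$, recurrence shows that $h(x)$ is the mean of $h$ under the hitting distribution of $K$ from $x$, and (i) follows on letting $|x|\to\infty$. For $d\ge3$, let $g$ be the Green function, with $Lg=-\one_{\{0\}}$. Then, $h=-g*Lh$. The harmonic measure $\omega$ is proportional to the equilibrium measure, so $g*\omega$ is constant on $K$. Hence, $\langle\omega,h\rangle=-\langle g*\omega,Lh\rangle=0$.

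For $d\le4$, we have $\cH_0(K)=\cH(K)$. Indeed, $\widehat{Lh}$ is continuous and $|k|^{-2}$ is not square-integrable near $0$, which forces $\widehat{Lh}(0)=0$. In this case, (ii) is Lemma \ref{lem:Q}(iii). For $d\ge5$, we have $g\in\ell^2$. Take $h$ from the proof of Lemma \ref{lem:Q}(iii), and put $c=\sum_xLh(x)$, which is bounded in terms of $d$. With $g_A=(\#A)^{-1}\sum_{a\in A}g(\cdot-a)$, the function $h+c\,g_A$ lies in $\cH_0(K)$. Since $g*g$ vanishes at infinity,
\begin{equation}
\epsilon\,\|g_A\|_*^2\le\|g_A\|_2^2=(\#A)^{-2}\sum_{a,a'\in A}(g*g)(a-a')\longrightarrow0\quad\text{as }\#A\to\infty,
\end{equation}
uniformly in $A$. This proves (ii). \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:DLA}.} Put $n=N^{1/d}$ and $\rho=1-\kappa_d>0$, and define $U_1,\ldots,U_k$ and their union $U$ as in the proof of Proposition \ref{prop:key}. For each $j$, we follow the process $Z=Q^0_{A+\cN}(\one_A-\rho\one_{U_j})$ as $A$ runs through $A_0,\ldots,A_N$. It is bounded by $\overline Z=\#U_j+\epsilon(N+1)$.

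When a site $v$ is added, $Z$ increases by at least $J_j+Q^0_{A+\cN}(\one_{\{v\}})$, where $J_j=2H(v)$. By Lemma \ref{lem:DLA}(i), the $J_j$ are the increments of a martingale $M^j$. Inequality \eqref{square} again gives $\EE[M^j]_N\le16\overline Z^2$. By Lemma \ref{lem:DLA}(ii),
\begin{equation}\label{DLAone}
\kappa_d\,\#(A_N\cap U_j)\le\sum_{x\in U_j}(\one_{A_N}(x)-\rho)^2-M^j_N+3\epsilon(N+1)+O(n^{d-1}).
\end{equation}

Split $J_j$ into $J_j\one_{\{v\in U_j\}}$ and $J_j\one_{\{v\notin U_j\}}$, and center both parts conditionally on the past. At each step, the first part is non-zero for at most one $j$. The square of the second part is at most $4\epsilon\overline Z$. As in \eqref{inner} and \eqref{outer}, it follows that
\begin{equation}
\EE\Big|\sum_jM^j_N\Big|\le C(k^{-1/2}+k\sqrt\epsilon)\,N.
\end{equation}
We add up \eqref{DLAone} over $j$, and let $N\to\infty$, $\epsilon\downarrow0$ and $k\to\infty$, in this order. The outcome is
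\begin{equation}
\kappa_d\,\#(A_N\cap U)\le(1-2\rho)\,\#(A_N\cap U)+\rho^2\,\#U+N\,o_P(1).
\end{equation}
Since $\kappa_d-1+2\rho=\rho$, this is the first assertion. For the second one, note that a ball of volume less than $1/\rho$ can be covered by finitely many cubes of total volume less than $1/\rho$. By the first assertion, the probability that their union contains $N^{-1/d}A_N$ tends to $0$. \qed

\bigskip

\end{document}
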